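\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\SX}{\mathcal G}
\newcommand{\reg}{\mathcal R}
\newcommand{\Sh}{\mathcal O}
\newcommand{\rand}{\partial X}
\newcommand{\ganz}{\overline X}
\newcommand{\radlim}{L_\Gamma^{\mathrm{rad}}}
\newcommand{\cur}{\overline\mu}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\DeclareMathOperator{\Is}{Is}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainA}{Theorem A}
\newtheorem*{mainB}{Theorem B}
\newtheorem*{mainC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Hopf-Tsuji-Sullivan dichotomy for quasi-product currents]{Hopf-Tsuji-Sullivan dichotomy for quasi-product currents on arbitrary Hadamard spaces}
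\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37D40, 20F67; Secondary: 37A40.}
\keywords{Hadamard space, Hopf-Tsuji-Sullivan dichotomy, geodesic current, radial limit set, isometric ergodicity.}

\begin{document}

\begin{abstract}
Let $X$ be a separable Hadamard space and $\Gamma<\Is(X)$ a discrete group. We prove a Hopf-Tsuji-Sullivan dichotomy, including a criterion by a series over $\Gamma$, for every irreducible quasi-product geodesic current. The space need not be proper or of rank one, and the current need not come from a conformal density or satisfy any regularity or growth condition. For groups with two independent contracting isometries we deduce the classical dichotomy without properness and without geodesics of zero width, with isometric ergodicity in the divergent case. Examples show that neither discreteness of the group nor local finiteness of the current can be omitted.
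\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d)$ be a separable Hadamard space with base point $o$. Let $\Gamma<\Is(X)$ be \emph{discrete}, by which we mean that $\{\gamma\in\Gamma: d(o,\gamma o)\le R\}$ is finite for all $R$. We write $\SX$ for the set of parametrized geodesic lines, $\partial\SX\subseteq\rand\times\rand$ for the set of their end point pairs, and $K_r\subseteq\partial\SX$ for the set of end point pairs of lines passing within distance $r$ of $o$. A \emph{geodesic current} is a non-zero $\Gamma$-invariant Borel measure $\cur$ on $\partial\SX$ which is finite on every $K_r$; for proper $X$ these sets are compact. The current is \emph{quasi-product} if
\[\cur=k\cdot(\mu_-\otimes\mu_+)\]
for probability measures $\mu_\pm$ on $\rand$ and a Borel function $k\ge0$. A Hopf-Tsuji-Sullivan dichotomy ties together three properties: the divergence of a series over $\Gamma$, the radial limit set $\radlim$ having full measure, and ergodicity.

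For hyperbolic manifolds the dichotomy is due to Hopf \cite{Hopf}, Tsuji \cite{Tsuji} and Sullivan \cite{Sullivan}. Kaimanovich \cite{Kaimanovich} studied quasi-product currents on Gromov hyperbolic spaces with unique and converging geodesics. Roblin \cite{Roblin} treated conformal densities on proper CAT$(-1)$-spaces, and Link and Picaud \cite{LinkPicaud} on rank one manifolds. Our starting point is the article \cite{Link} of Link on proper Hadamard spaces with a rank one isometry. She proves that the geodesic flow is conservative or dissipative for Ricks' measure \cite{Ricks} according as the Poincar\'e series diverges or converges. She obtains ergodicity in the first case if some geodesic of zero width has its end points in the limit set. Her proof of ergodicity also applies to quasi-product currents for which $\cur(K_r)$ grows at most exponentially, whereas her series criterion is confined to conformal densities.

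The closest later result is due to Coulon \cite{Coulon}. Building on \cite{BaderFurman} and \cite{CDST}, he removed the zero width hypothesis for conformal densities, in every \emph{proper} geodesic space with a contracting element; the series criterion in this setting was found independently by Coulon \cite{CoulonPS} and Yang \cite{Yang}. Gibbs measures \cite{PPS} and coarse cocycles of convergence groups \cite{BCZZ} give further currents for which the dichotomy is known. For these $k$ is locally bounded above and below, and a shadow lemma is available. In higher rank symmetric spaces, Burger, Landesberg, Lee and Oh \cite{BLLO} proved a directional dichotomy for conformal densities, with a balancedness hypothesis in the series criterion. For non-proper Gromov hyperbolic spaces, Das, Simmons and Urba\'nski \cite{DSU} constructed Patterson-Sullivan measures of divergent groups.

The aim of this article is to show that the dichotomy is a property of quasi-product currents as such. We call $\cur$ \emph{irreducible} if, whenever $A,B\subseteq\rand$ are $\Gamma$-invariant Borel sets with $1_A(\xi)=1_B(\eta)$ for $\cur$-almost all $(\xi,\eta)$, the set $A\times B$ is null or conull. This is necessary for ergodicity, and it holds for instance if $\cur\sim\mu_-\otimes\mu_+$. Every quasi-product current is a countable sum of irreducible ones.

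Let $\Sh_n(o,\gamma o)$ be the shadow of the ball of radius $n$ about $\gamma o$ as seen from $o$. The role of the Poincar\'e series is played by
\begin{equation}\label{Pn}
P_n:=\sum_{\gamma\in\Gamma}\mu_+\bigl(Z_n\cap\Sh_n(o,\gamma o)\bigr),\qquad n\in\NN,
\end{equation}
where
\[Z_n:=\Bigl\{\eta\in\rand:\ \mu_-\bigl(\{\xi:(\xi,\eta)\in K_n,\ k(\xi,\eta)\ge\tfrac1n\}\bigr)\ge\tfrac1n\Bigr\}.\]
The sets $Z_n$ do not involve the group. They compensate for the fact that $\mu_+$ may be multiplied by any positive density without changing $\cur$. For conformal densities in the setting of \cite{Link} and large $n$, we have $Z_n=\rand$ and $P_n$ is comparable to the Poincar\'e series.

\begin{mainA}
Let $X$ be a separable Hadamard space, $\Gamma<\Is(X)$ a discrete group and $\cur$ an irreducible quasi-product geodesic current.
\begin{enumerate}
\item If $P_n=\infty$ for some $n$, then almost every pair consists of two radial limit points, and $\Gamma$ acts conservatively and ergodically on $(\partial\SX,\cur)$.
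\item If $P_n<\infty$ for all $n$, then almost no pair contains a radial limit point.
\end{enumerate}
Suppose in addition that $\cur$ is carried by lines of finite width. Then with respect to the weak Ricks' measure the geodesic flow is conservative and ergodic in the first case. In the second case it is dissipative, and it is non-ergodic unless $\cur$ is carried by one $\Gamma$-orbit.
\end{mainA}

Ergodicity comes from the next result, which needs no product structure.

\begin{mainB}
Let $X$ and $\Gamma$ be as above and let $\cur$ be any geodesic current. For almost every $(\xi,\eta)$, the point $\xi$ is radial if and only if $\eta$ is. If $\Gamma$ acts isometrically on a separable metric space $S$ and $F:\partial\SX\to S$ is Borel and almost everywhere equivariant, then there are Borel maps $F_\pm:\rand\to S$ with
\[F(\xi,\eta)=F_-(\xi)=F_+(\eta)\quad\text{for $\cur$-almost all }(\xi,\eta)\in\radlim\times\radlim.\]
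\end{mainB}

An action is \emph{isometrically ergodic} if every equivariant measurable map to such a space $S$ is almost everywhere constant. This implies ergodicity; for double boundaries of hyperbolic groups see \cite{BaderFurman}. We call $\Gamma$ a \emph{rank one group} if it contains two contracting axial isometries whose axes have no end point in common. For proper $X$ this is the notion used in \cite{Link}.

\begin{mainC}
Let $X$ be a separable Hadamard space, $\Gamma<\Is(X)$ a discrete rank one group and $\mu$ a $\delta$-conformal probability measure on $\rand$. Consider the geodesic flow with the weak Bowen-Margulis measure of $\mu$.
\begin{enumerate}
\item If $\sum_\gamma\e^{-\delta d(o,\gamma o)}$ diverges, then $\mu(\radlim)=1$, the flow is conservative and ergodic, and $\Gamma$ acts isometrically ergodically on $(\rand\times\rand,\mu\otimes\mu)$.
\item If the series converges, then $\mu(\radlim)=0$ and the flow is dissipative and non-ergodic.
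\end{enumerate}
Moreover, if a discrete rank one group has finite critical exponent $\delta_\Gamma$ and the series diverges at $\delta_\Gamma$, then it has exactly one $\delta_\Gamma$-conformal probability measure on $\rand$.
\end{mainC}

For proper $X$, the dichotomy in Theorem~C with ordinary ergodicity is the CAT$(0)$ case of Coulon's theorem. What is added here is the removal of properness and the isometric ergodicity. Theorem~\ref{full} gives the same list of equivalent statements for non-conformal currents, and so also removes the zero width and growth hypotheses from \cite[Section~7]{Link}.

One would like to have Theorem~A for all $\sigma$-finite invariant measures in a product class. This is false, already for a cocompact group of a trivalent tree (Proposition~\ref{counter}). Discreteness cannot be dropped either, and for lines of infinite width ergodicity may also occur in the second case.

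The proofs use neither the ratio ergodic theorem nor a second moment estimate. Recurrence and the series criterion both follow from one inequality in the spirit of Kac's return time formula. Ergodicity is obtained by a Lebesgue density argument of the kind used for conformal densities in \cite{Sullivan} and \cite{Roblin}. We apply it to the conditional measures of $\cur$, and recurrence supplies the doubling property that usually comes from the shadow lemma.

Sections~\ref{prelim} and~\ref{contracting} contain the geometric lemmas, and Section~\ref{currents} introduces the flow. The series criterion is proved in Section~\ref{recurrence} and Theorem~B in Section~\ref{ergodicity}; neither proof uses Section~\ref{contracting}. Section~\ref{conformal} deals with conformal densities. In Section~\ref{conclusion} we assemble Theorems~A and~C and give the examples.

\section{Preliminaries on Hadamard spaces}\label{prelim}

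Our reference is \cite[Chapters~II.2 and~II.8]{BH}. Balls and neighborhoods of a given radius are closed, and $|\gamma|:=d(o,\gamma o)$. For $x\in X$ and $z\in\ganz=X\cup\rand$ let $\sigma_{x,z}:[0,\infty)\to X$ be the unit speed geodesic from $x$ to $z$, stopped at $z$ if $z\in X$, and let $[x,z]$ be its image. Convexity of the metric has the following consequences.
\begin{itemize}
\item[(C1)] $[x,z]$ lies in the $d(x,y)$-neighborhood of $[y,z]$. If $z\in\rand$, then moreover $d(\sigma_{x,z}(t),\sigma_{y,z}(t))\le d(x,y)$ for all $t\ge0$.
\item[(C2)] $t\mapsto d(\sigma_{x,z}(t),\sigma_{x,z'}(t))/t$ is non-decreasing until one of the geodesics stops.
\end{itemize}
The cone topology on $\ganz$ is induced by the complete separable metric
\[\varrho(z,z'):=\sum_{n\ge1}2^{-n}\min\{1,d(\sigma_{o,z}(n),\sigma_{o,z'}(n))\},\]
and $\rand$ is closed in $\ganz$. The \emph{shadows} $\Sh_c(x,y):=\{z\in\ganz:d(y,[x,z])\le c\}$ are closed, and (C2) gives for every fixed $c$
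\begin{equation}\label{small}
\sup\{\diam_\varrho\Sh_c(o,y):d(o,y)\ge t\}\longrightarrow0\qquad(t\to\infty).
\end{equation}
For $\xi\in\rand$ we put
\[N_c(\xi):=\#\{\gamma\in\Gamma:\xi\in\Sh_c(o,\gamma o)\}.\]
The \emph{radial limit set} $\radlim$ is the $\Gamma$-invariant Borel set of all $\xi$ such that $N_c(\xi)=\infty$ for some $c$.

Set $b_z(x):=d(x,z)-d(o,z)$ for $z\in X$, and let $b_\xi$ be the Busemann function of $\xi\in\rand$ with $b_\xi(o)=0$. These functions are convex and $1$-Lipschitz. If $z_j\to z$ in $\ganz$, then $b_{z_j}\to b_z$ uniformly on bounded sets \cite[Theorem~II.8.13]{BH}.

For $(\xi,\eta)\in\partial\SX$ let $(\xi\eta)$ be the union of all lines joining $\xi$ and $\eta$. This set is closed and convex, and it splits as the product of $\RR$ with any of the \emph{transversals}
\[C(\xi,\eta,s):=\{x\in(\xi\eta):b_\xi(x)=s\},\qquad s\in\RR.\]
Their common diameter is the \emph{width} of the lines joining $\xi$ and $\eta$. We denote by $\partial\reg$ the set of pairs of finite width. Note that $K_r=\{(\xi,\eta)\in\partial\SX:d(o,(\xi\eta))\le r\}$.

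The first lemma replaces the Arzel\`a-Ascoli theorem.

\begin{lemma}\label{closed}
Let $B\subseteq X$ be a ball. Suppose that $z_j,z_j'\in\ganz$ are joined by a geodesic meeting $B$ and that $(z_j,z_j')\to(\xi,\eta)\in\rand\times\rand$. Then $\xi$ and $\eta$ are joined by a line meeting $B$.
\end{lemma}

\begin{proof}
By the triangle inequality, every point of a geodesic joining $z_j$ and $z_j'$ minimizes $b_{z_j}+b_{z_j'}$. In the limit, $f:=b_\xi+b_\eta$ satisfies $\inf_Bf\le f(y)$ for all $y\in X$. A decreasing sequence of non-empty bounded closed convex subsets of a Hadamard space has non-empty intersection. So $f$ attains its global minimum at some $x\in B$. As $b_\xi$ decreases at unit speed along $\sigma_{x,\xi}$, we get
\[b_\eta(\sigma_{x,\xi}(t))\ge b_\eta(x)+t=b_\eta(\sigma_{x,\eta}(t))+2t.\]
Hence $d(\sigma_{x,\xi}(t),\sigma_{x,\eta}(t))=2t$ for all $t$, and the two rays form a line.
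\end{proof}

In particular $K_r$ is closed, and $(\xi,\eta)\mapsto d(x,(\xi\eta))$ is Borel for every $x$. By the selection theorem \cite[Theorem~12.13]{Kechris} there is a sequence of Borel maps $\partial\SX\to X$ whose values at $(\xi,\eta)$ are dense in $(\xi\eta)$. Sliding them along the lines gives a dense sequence in $C(\xi,\eta,s)$ which is Borel in $(\xi,\eta,s)$. So the width is a Borel function and $\partial\reg$ is a Borel set.

The next two lemmas contain most of the geometry needed for Theorems~A and~B.

\begin{lemma}\label{first}
If a finite set $Y\ne\emptyset$ lies in the $a$-neighborhood of $[x,z]$, $z\in\ganz$, then it lies in the $2a$-neighborhood of $[y,z]$ for some $y\in Y$.
\end{lemma}

\begin{proof}
Project $Y$ to $[x,z]$ and choose $y\in Y$ whose projection $p$ is closest to $x$. All projections lie on $[p,z]$, which is in the $a$-neighborhood of $[y,z]$ by (C1).
\end{proof}

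\begin{lemma}\label{reverse}
Let $(\xi,\eta)\in\partial\SX$, $d(x,(\xi\eta))\le r$ and $d(y,[x,\eta])\le c$. Then
\[d(y,(\xi\eta))\le r+c\qquad\text{and}\qquad d(x,[y,\xi])\le2r+c.\]
\end{lemma}

\begin{proof}
Let $v$ be a line from $\xi$ to $\eta$ with $d(x,v(0))\le r$. By (C1), $d(y,v(t))\le r+c$ for some $t\ge0$. By (C1) again, $d(\sigma_{y,\xi}(t),v(0))\le r+c$.
\end{proof}

\section{Facts about contracting isometries}\label{contracting}

The statements of this section are familiar for proper spaces. We give proofs that avoid compactness.

Let $h$ be an axial isometry, so that $hv(t)=v(t+\ell)$ for some $v\in\SX$ and $\ell>0$, and put $h^\pm:=v(\pm\infty)$. For $x\in X$ let $v(\tau(x))$ be the projection of $x$ to $v(\RR)$. Then $\tau(hx)=\tau(x)+\ell$.

\begin{definition}
The isometry $h$ is \emph{contracting} if there is $D>0$ such that for all $x,y\in X$ and $t\in\RR$
\begin{equation}\label{bgi}
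\tau(x)\le t-D,\quad\tau(y)\ge t+D\quad\Longrightarrow\quad d(v(t),[x,y])\le D.
\end{equation}
\end{definition}

This is the bounded geodesic image form of the contraction property of Bestvina and Fujiwara. For proper $X$ it holds if and only if $v$ bounds no flat half-plane \cite[Section~3 and Theorem~5.4]{BF}. We extend $\tau$ to a Borel function $\ganz\to[-\infty,\infty]$ by
\[\tau(\xi):=\limsup_{s\to\infty}\tau(\sigma_{v(0),\xi}(s)).\]

\begin{lemma}\label{tau}
Let $h$ be contracting.
\begin{enumerate}
\item[(a)] If $y_j\in X$ and $\tau(y_j)\to\pm\infty$, then $y_j\to h^\pm$. Hence $\tau$ is finite on $\rand\setminus\{h^-,h^+\}$.
\item[(b)] For $\xi\in\rand\setminus\{h^-,h^+\}$ and $n\in\ZZ$ we have $|\tau(h^n\xi)-\tau(\xi)-n\ell|\le2D$.
\item[(c)] If $z,z'\in\ganz$ satisfy $\tau(z)<t-3D$ and $\tau(z')>t+3D$, then they are joined by a geodesic, and every such geodesic passes within $D$ of $v(t)$.
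\end{enumerate}
\end{lemma}

\begin{proof}
If $\tau(y_j)\to\infty$ and $t\ge D$, then $y_j\in\Sh_D(v(0),v(t))$ for large $j$. So (a) follows from \eqref{small} with base point $v(0)$; the other sign is symmetric.

Let $\sigma,\sigma'$ be asymptotic rays. The segments $[\sigma(s),\sigma'(s)]$ leave every bounded set. By \eqref{bgi}, for fixed $t$ and large $s$ we therefore cannot have both $\tau(\sigma(s))\ge t+D$ and $\tau(\sigma'(s))\le t-D$. So the upper limit of $\tau$ along any ray to $\xi$ lies between $\tau(\xi)-2D$ and $\tau(\xi)+2D$. Applied to the ray $h^n\sigma_{v(0),\xi}$ this proves (b).

It also shows that any geodesic as in (c) contains points to which \eqref{bgi} applies. Existence is in question only if $z,z'\in\rand$. In this case choose $x_j\to z$ and $y_j\to z'$ in $X$ with $\tau(x_j)\le t-D$ and $\tau(y_j)\ge t+D$, and use Lemma~\ref{closed}.
\end{proof}

For a rank one group $\Gamma$ we fix contracting elements $h,h'\in\Gamma$ whose axes have no common end point, with associated functions $\tau,\tau'$. By Lemma~\ref{tau}(b), applied to $h$ or $h'$, every $\Gamma$-orbit in $\rand$ is infinite.

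\begin{lemma}\label{three}
Let $\Gamma$ be a rank one group and $\mu_\pm$ quasi-invariant probability measures on $\rand$. There are $T,r_0>0$ such that the subsets
\[U^-:=\{\tau<-T-6D\},\qquad U^0:=\{|\tau|<T\},\qquad U^+:=\{\tau>T+6D\}\]
of $\rand$ have positive measure for both $\mu_-$ and $\mu_+$, and the following holds. Let $z\in\ganz$, and suppose that
\[\tau(z)<T,\ \ \xi\in U^+\qquad\text{or}\qquad\tau(z)>-T,\ \ \xi\in U^-.\]
Then $z$ and $\xi$ are joined by a geodesic, and every such geodesic passes within $r_0$ of $o$. In particular $(z,\xi)\in K_{r_0}\cap\partial\reg$ if $z\in\rand$.
\end{lemma}

\begin{proof}
Since all orbits are infinite, neither measure is carried by $\{h^-,h^+\}$. So $\mu_\pm(U^0)>0$ for large $T$. By Lemma~\ref{tau}(b), $U^-$ and $U^+$ contain translates of $U^0$. The remaining claim is Lemma~\ref{tau}(c) with $t=\pm(T+3D)$.
\end{proof}

We will also use a version of Yang's extension lemma \cite{YangSCC}.

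\begin{lemma}\label{extension}
For a rank one group $\Gamma$ there are a finite set $\Lambda\subseteq\Gamma$ and $r_1>0$ such that for all $x,y\in X$ some $f\in\Lambda$ satisfies $d(o,[x,fy])\le r_1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{tau}(a), $\min\{|\tau|,|\tau'|\}$ is bounded on $X$ by some $T_1$. By symmetry assume $|\tau(y)|\le T_1$, and fix $N$ with $N\ell\ge T_1+2D$. If $\tau(x)\le0$, take $f=h^N$ and $t=D$ in \eqref{bgi}. Otherwise take $f=h^{-N}$ and $t=-D$.
\end{proof}

\section{Geodesic currents and the geodesic flow}\label{currents}

We regard a geodesic current $\cur$ as a $\sigma$-finite measure on $\rand\times\rand$. Its \emph{marginals} are the projections of an equivalent probability measure. Their measure classes are well defined and $\Gamma$-invariant. Exchanging the two coordinates gives another current, the \emph{flip} of $\cur$. We call $\cur$ \emph{strongly irreducible} if any Borel maps $f,g$ from $\rand$ to a separable metric space with $f(\xi)=g(\eta)$ almost everywhere are constant almost everywhere for the respective marginals. This implies irreducibility.

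Let us check that a quasi-product current is a countable sum of irreducible ones. The sets $A\times B$ in the definition of irreducibility form a $\sigma$-algebra modulo $\cur$-null sets, and it suffices to see that it is purely atomic. We may assume that $\mu_-$ is equivalent to the first marginal. For any $\varepsilon>0$, a part without atoms splits into sets $A_i\times B_i$ with $\mu_-(A_i)\le\varepsilon$ and disjoint $B_i$. Their union has product measure at most $\varepsilon$. So this part is $\cur$-null by absolute continuity.

Following \cite{Ricks} and \cite{Link}, we identify the space $[\SX]$ of parallel classes of parametrized lines with $\partial\SX\times\RR$. The geodesic flow and the action of $\Gamma$ are given by
\[g^t(\xi,\eta,s)=(\xi,\eta,s+t),\qquad\gamma(\xi,\eta,s)=(\gamma\xi,\gamma\eta,s+b_{\gamma\xi}(\gamma o)).\]
They commute and preserve $\cur\otimes\mathrm ds$. Let $\mathcal D_r\subseteq K_r\times[-r,r]$ be the Borel set of triples whose transversal lies in the ball of radius $r$ about $o$. These sets have finite measure and exhaust $\partial\reg\times\RR$, and each of them meets $\gamma\mathcal D_r$ for only finitely many $\gamma$. So if $\cur$ is carried by $\partial\reg$, we get a $\sigma$-finite flow invariant quotient measure $\overline m_\Gamma$ on $\Gamma\backslash[\SX]$, the \emph{weak Ricks' measure}. If $\cur$ is carried by lines of zero width, this is Ricks' measure on $\Gamma\backslash\SX$.

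For the Hopf decomposition of a measure preserving flow we refer to \cite[Section~5]{Link}. Almost every point of the dissipative part spends finite time in a given set of finite measure. Almost every point of a subset of the conservative part spends infinite time in that subset. An ergodic dissipative flow is carried by one orbit. The action of $\Gamma$ on $(\partial\SX,\cur)$ is called conservative if almost every point of any Borel set is mapped into that set by infinitely many elements of $\Gamma$.

\begin{lemma}\label{flow}
Let $\cur$ be carried by $\partial\reg$. Up to a null set, the conservative part of $(\Gamma\backslash[\SX],\overline m_\Gamma)$ consists of the classes of lines with a radial end point. The flow is ergodic if and only if $\Gamma$ acts ergodically on $(\partial\SX,\cur)$.
\end{lemma}

\begin{proof}
Up to a null set, the conservative part consists of the orbits spending infinite time in the image of some $\mathcal D_r$. A line $v$ representing such an orbit has $d(v(t),\Gamma o)\le r$ for an unbounded set of times, so one of its end points is radial. Conversely, if $v$ has width $w<\infty$ and $d(v(t_j),\Gamma o)\le c$ with $|t_j|\to\infty$, then its orbit lies in $\Gamma\mathcal D_{c+w+1}$ at all times within $1$ of some $t_j$. Finally, flow invariant sets in the quotient correspond to $\Gamma$-invariant subsets of $\partial\SX$, and null sets correspond to null sets.
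\end{proof}

\begin{lemma}\label{irred}
Let $\Gamma$ be a discrete rank one group, $\mu_\pm$ quasi-invariant probability measures, and $\cur\sim(\mu_-\otimes\mu_+)|_{\partial\reg}$ a geodesic current. Then $\cur$ is strongly irreducible, its marginals are equivalent to $\mu_\pm$, and it is not carried by one $\Gamma$-orbit. If $k$ is bounded away from zero on every $K_r\cap\partial\reg$, then $Z_n=\rand$ for large $n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{three}, each point of $\rand$ forms a pair in $K_{r_0}\cap\partial\reg$ with all points of $U^-$ or with all points of $U^+$. This gives the claims on the marginals and on $Z_n$.

Suppose $f(\xi)=g(\eta)$ almost everywhere. We have $U^i\times U^j\subseteq\partial\reg$ for distinct $i,j\in\{-,0,+\}$. By Fubini's theorem, $f$ and $g$ are almost everywhere equal on $U^i$ to constants $f_i$ and $g_i$, with $f_i=g_j$ for $i\ne j$. So all six constants agree. By the first sentence of the proof, $f$ and $g$ take this value almost everywhere.

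For $n$ in a sufficiently sparse sequence of positive integers, the sets $U^-\times h^nU^0$ are disjoint subsets of $K_{r_0}$ of positive measure. If $\cur$ were carried by one orbit, all its atoms would have the same mass, and $\cur(K_{r_0})$ would be infinite.
\end{proof}

\section{Recurrence and the series of shadows}\label{recurrence}

In this section and the next, $\Gamma$ is an arbitrary discrete group and $\cur$ an arbitrary geodesic current. Given $r>0$ and a Borel set $E\subseteq K_r$, we count the past visits to $E$ by
\[R_E(\xi,\eta):=\#\{\gamma\in\Gamma:\gamma^{-1}(\xi,\eta)\in E,\ \xi\in\Sh_{6r}(o,\gamma o)\}.\]
It will matter that the radius $6r$ does not depend on $E$.

\begin{proposition}\label{kac}
For $j\in\NN$ let $E_j:=E\cap\{R_E\le j\}$. Then
\[\int_{E_j}N_r(\eta)\dd\cur(\xi,\eta)\le j\,\cur(K_{2r}).\]
\end{proposition}

\begin{proof}
By $\Gamma$-invariance of $\cur$ the integral equals
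\[\sum_{\gamma\in\Gamma}\cur\bigl(\{(\xi,\eta)\in E_j:d(\gamma^{-1}o,[o,\eta])\le r\}\bigr)=\int\#J(\xi,\eta)\dd\cur(\xi,\eta),\]
where
\[J(\xi,\eta):=\{\gamma\in\Gamma:\gamma^{-1}(\xi,\eta)\in E_j,\ d(o,[\gamma o,\eta])\le r\}.\]
If $\gamma\in J(\xi,\eta)$, then $d(\gamma o,(\xi\eta))\le r$. Lemma~\ref{reverse} with $x=\gamma o$ and $y=o$ gives $(\xi,\eta)\in K_{2r}$ and $d(\gamma o,[o,\xi])\le3r$. So it remains to show $\#J(\xi,\eta)\le j$.

Let $J'\subseteq J(\xi,\eta)$ be finite and non-empty. By Lemma~\ref{first} there is $\gamma_0\in J'$ with $d(\gamma o,[\gamma_0o,\xi])\le6r$ for all $\gamma\in J'$. Each element $\gamma_0^{-1}\gamma$ with $\gamma\in J'$ is therefore counted in $R_E(\gamma_0^{-1}\xi,\gamma_0^{-1}\eta)$. This number is at most $j$ because $\gamma_0^{-1}(\xi,\eta)\in E_j$.
\end{proof}

\begin{corollary}\label{rec}
If $E\subseteq K_r$ is Borel and $N_r(\eta)=\infty$ for all $(\xi,\eta)\in E$, then $R_E=\infty$ almost everywhere on $E$. Consequently, for almost every pair either both points are radial or neither is, and $\Gamma$ acts conservatively on the set of radial pairs.
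\end{corollary}

\begin{proof}
By Proposition~\ref{kac} every $E_j$ is null. The sets $K_r\cap\{N_r(\eta)=\infty\}$ increase to the set of pairs with $\eta$ radial, and $R_E(\xi,\eta)=\infty$ implies that $\xi$ is radial. The converse implication follows by passing to the flip of $\cur$.
\end{proof}

\begin{proposition}\label{series}
A quasi-product current satisfies $\cur(\radlim\times\radlim)>0$ if and only if $P_n=\infty$ for some $n$.
\end{proposition}

\begin{proof}
Note that $P_n=\int_{Z_n}N_n\dd\mu_+$. The sets $Z_n\cap\{N_n=\infty\}$ increase, up to a $\mu_+$-null set, to the set of radial points $\eta$ with $\int k(\xi,\eta)\dd\mu_-(\xi)>0$. If the radial pairs have positive measure, one of these sets has positive $\mu_+$-measure, and then $P_n=\infty$.

Now assume that the radial pairs form a null set. Then $\cur(\radlim\times\rand)=0$ by Corollary~\ref{rec}. Fix $n$, and put $A_j:=\{\xi:N_{6n}(\xi)\le j\}$ and $A:=\bigcup_jA_j$. The complement of $A$ lies in $\radlim$, so $k$ vanishes almost everywhere outside $A\times\rand$. Choose $j$ with $\mu_-(A\setminus A_j)\le1/(2n)$. By the definition of $Z_n$,
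\[\int_{A_j}1_{K_n}(\xi,\eta)\,k(\xi,\eta)\dd\mu_-(\xi)\ge\frac1{2n^2}\qquad\text{for $\mu_+$-almost all }\eta\in Z_n.\]
Take $r=n$ and $E=K_n\cap(A_j\times\rand)$. On $E$ we have $R_E(\xi,\eta)\le N_{6n}(\xi)\le j$, so Proposition~\ref{kac} yields
\[P_n\le2n^2\int_EN_n(\eta)\dd\cur(\xi,\eta)\le2n^2j\,\cur(K_{2n})<\infty.\qedhere\]
\end{proof}

\section{From recurrence to ergodicity}\label{ergodicity}

This section contains the proof of Theorem~B. For $x\in X$ and $\eta\in\rand$ we use the shadows seen from $\eta$,
\[V_r(x,\eta):=\{\xi\in\rand:(\xi,\eta)\in\partial\SX,\ d(x,(\xi\eta))\le r\}.\]

\begin{lemma}\label{vitali}
Fix $\eta\in\rand$ and $r>0$. Let $I\subseteq\Gamma$ be a set of elements $\gamma$ with $d(o,[\gamma o,\eta])\le8r$. Then
\begin{equation}\label{inside}
V_r(\gamma o,\eta)\subseteq V_{9r}(o,\eta)\cap\Sh_{10r}(o,\gamma o)\qquad\text{for all }\gamma\in I.
\end{equation}
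Moreover, there is $I'\subseteq I$ such that the sets $V_r(\gamma o,\eta)$, $\gamma\in I'$, are pairwise disjoint and
\[\bigcup_{\gamma\in I}V_r(\gamma o,\eta)\subseteq\bigcup_{\gamma\in I'}V_{69r}(\gamma o,\eta).\]
\end{lemma}

\begin{proof}
The inclusion \eqref{inside} is Lemma~\ref{reverse} with $x=\gamma o$, $y=o$ and $c=8r$. Enumerate $I$ by non-decreasing $|\gamma|$, and select an element whenever its set $V_r(\gamma o,\eta)$ is disjoint from those selected before. It suffices to show that $V_r(\beta o,\eta)\subseteq V_{69r}(\gamma o,\eta)$ whenever $\beta,\gamma\in I$, $|\gamma|\le|\beta|$ and there is a point $\zeta\in V_r(\gamma o,\eta)\cap V_r(\beta o,\eta)$.

Let $\xi\in V_r(\beta o,\eta)$. By \eqref{inside}, both $\sigma_{o,\xi}(|\beta|)$ and $\sigma_{o,\zeta}(|\beta|)$ are within $20r$ of $\beta o$. By (C2) the two rays are at most $40r$ apart at time $|\gamma|$. As $\sigma_{o,\zeta}(|\gamma|)$ is within $20r$ of $\gamma o$, we get $d(\gamma o,[o,\xi])\le60r$. Since $d(o,(\xi\eta))\le9r$, Lemma~\ref{reverse} with $\xi$ and $\eta$ exchanged gives $d(\gamma o,(\xi\eta))\le69r$.
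\end{proof}

\begin{proof}[Proof of Theorem~B]
The first assertion is part of Corollary~\ref{rec}. For the second we may assume that $\cur$ is carried by radial pairs. It suffices to find $F_+$, since $F_-$ is then obtained from the flip.

Let $\nu$ be a second marginal of $\cur$. Disintegrating an equivalent probability measure and dividing by its density, we write
\[\cur=\int\lambda_\eta\otimes\delta_\eta\dd\nu(\eta)\]
with non-zero $\sigma$-finite measures $\lambda_\eta$ on $\rand$. We restrict $\eta$ to a $\Gamma$-invariant conull Borel set of radial points on which, for all $r>0$ and $\gamma\in\Gamma$:
\begin{itemize}
\item $\lambda_\eta(V_r(o,\eta))<\infty$, and $\lambda_\eta$ is carried by the union of these sets;
\item $\gamma_*\lambda_{\gamma^{-1}\eta}$ is a positive multiple of $\lambda_\eta$;
\item $F(\xi,\eta)=\gamma F(\gamma^{-1}\xi,\gamma^{-1}\eta)$ for $\lambda_\eta$-almost all $\xi$.
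\end{itemize}
The second property comes from the invariance of $\cur$ and uniqueness of disintegrations. We will show that $F_\eta:=F(\cdot,\eta)$ is $\lambda_\eta$-almost everywhere constant for $\nu$-almost all $\eta$. This constant depends measurably on $\eta$ and defines $F_+$.

Assume the contrary. As $S$ is second countable, there are two balls $Q_1,Q_2\subseteq S$ at distance $\varepsilon>0$ from each other and $r\in\NN$ such that
\[N_r(\eta)=\infty\qquad\text{and}\qquad\lambda_\eta\bigl(V_r(o,\eta)\cap F_\eta^{-1}Q_i\bigr)>0\quad(i=1,2)\]
on a set of positive $\nu$-measure. For large $M$ this set has a Borel subset $G$ with $\nu(G)>0$ on which also
\begin{equation}\label{doubling}
\lambda_\eta\bigl(V_{69r}(o,\eta)\bigr)\le M\,\lambda_\eta\bigl(V_r(o,\eta)\cap F_\eta^{-1}Q_i\bigr)\qquad(i=1,2).
\end{equation}

Corollary~\ref{rec} applies to $E:=K_r\cap(\rand\times G)$. So we can fix $\eta\in G$ such that $R_E(\xi,\eta)=\infty$ for $\lambda_\eta$-almost all $\xi\in V_r(o,\eta)$. By separability of $S$ and inner regularity, there is a closed set $\Xi\subseteq V_r(o,\eta)$ with
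\[\lambda_\eta(\Xi)>0,\qquad\diam F_\eta(\Xi)<\varepsilon,\qquad R_E(\cdot,\eta)=\infty\ \text{ on }\Xi.\]
For $t>0$ let $I_t$ be the set of all $\gamma\in\Gamma$ such that
\[|\gamma|\ge t,\qquad\gamma^{-1}\eta\in G,\qquad\Xi\cap V_r(\gamma o,\eta)\cap\Sh_{6r}(o,\gamma o)\ne\emptyset.\]
Since $R_E(\cdot,\eta)=\infty$ on $\Xi$ and $\Gamma$ is discrete, the sets $V_r(\gamma o,\eta)$, $\gamma\in I_t$, cover $\Xi$. Lemma~\ref{reverse}, with $\xi$ and $\eta$ exchanged and with $x=o$, $y=\gamma o$, $c=6r$, shows that $d(o,[\gamma o,\eta])\le8r$ for $\gamma\in I_t$. Let $I_t'\subseteq I_t$ be given by Lemma~\ref{vitali}.

Let $\gamma\in I_t$. As $\gamma$ is an isometry of $S$, one of the sets $\gamma Q_1,\gamma Q_2$ is disjoint from $F_\eta(\Xi)$. Transporting the corresponding inequality \eqref{doubling} at $\gamma^{-1}\eta$ by $\gamma$, we get
\[\lambda_\eta\bigl(V_{69r}(\gamma o,\eta)\bigr)\le M\,\lambda_\eta\bigl(V_r(\gamma o,\eta)\setminus\Xi\bigr).\]
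The set $V_r(\gamma o,\eta)$ meets $\Xi$. By \eqref{inside} and \eqref{small} it lies in $V_{9r}(o,\eta)$ and has $\varrho$-diameter at most $\varepsilon_t$, where $\varepsilon_t\to0$ as $t\to\infty$. Summing over the disjoint family indexed by $I_t'$ gives
\[\lambda_\eta(\Xi)\le M\,\lambda_\eta\bigl(\{\xi\in V_{9r}(o,\eta):0<\varrho(\xi,\Xi)\le\varepsilon_t\}\bigr).\]
The right-hand side tends to zero because $\lambda_\eta(V_{9r}(o,\eta))$ is finite. This contradicts $\lambda_\eta(\Xi)>0$.
\end{proof}

\begin{corollary}\label{erg}
Let $\cur$ be a geodesic current carried by $\radlim\times\radlim$. If $\cur$ is irreducible, then $\Gamma$ acts ergodically on $(\partial\SX,\cur)$. If $\cur$ is strongly irreducible, then the action is isometrically ergodic.
\end{corollary}

\begin{proof}
The second claim is immediate from Theorem~B. For the first, apply Theorem~B to the indicator function of an invariant set $E$. We get $1_E(\xi,\eta)=1_A(\xi)=1_B(\eta)$ almost everywhere. The sets $A$ and $B$ are invariant up to null sets of the marginals, and can be made invariant since $\Gamma$ is countable. So $E$ is null or conull.
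\end{proof}

\section{Conformal densities without properness}\label{conformal}

In this section $\Gamma$ is a discrete rank one group. For $\delta\ge0$, a probability measure $\mu$ on $\rand$ is \emph{$\delta$-conformal} if
\[\frac{\mathrm d\gamma_*\mu}{\mathrm d\mu}(\xi)=\e^{-\delta b_\xi(\gamma o)}\qquad\text{for all }\gamma\in\Gamma.\]
The Gromov product $\Gr(\xi,\eta):=-\frac12\inf_X(b_\xi+b_\eta)$ takes values in $[0,r]$ on $K_r$ and satisfies
\[2\Gr(\gamma\xi,\gamma\eta)=2\Gr(\xi,\eta)-b_{\gamma\xi}(\gamma o)-b_{\gamma\eta}(\gamma o).\]
Hence
\begin{equation}\label{BM}
\cur:=\e^{2\delta\Gr}\,1_{\partial\reg}\cdot(\mu\otimes\mu)
\end{equation}
is a geodesic current; it is non-zero by Lemma~\ref{three}. Its weak Ricks' measure is the \emph{weak Bowen-Margulis measure} of $\mu$. We write $P_\Gamma(s):=\sum_\gamma\e^{-s|\gamma|}$, and $\delta_\Gamma\in[0,\infty]$ for the abscissa of convergence of this series.

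\begin{lemma}\label{shadow}
For the current \eqref{BM} and all large $n$, we have $P_n=\infty$ if and only if $P_\Gamma(\delta)=\infty$.
\end{lemma}

\begin{proof}
By Lemma~\ref{irred}, $Z_n=\rand$ for large $n$. The rest is Sullivan's shadow lemma. Conformality gives
\[\mu(\Sh_n(o,\gamma o))=\int_{\Sh_n(\gamma^{-1}o,o)}\e^{-\delta b_\xi(\gamma^{-1}o)}\dd\mu(\xi),\]
and $|\gamma|-2n\le b_\xi(\gamma^{-1}o)\le|\gamma|$ on the domain of integration. For $n\ge r_0$ this domain contains $U^-$ or $U^+$ by Lemma~\ref{three}. So $\e^{\delta|\gamma|}\mu(\Sh_n(o,\gamma o))$ lies between $\min\{\mu(U^-),\mu(U^+)\}$ and $\e^{2\delta n}$.
\end{proof}

Since $\ganz$ need not be compact, Patterson's construction \cite{Patterson} requires an additional argument. For hyperbolic spaces, the construction in \cite{DSU} is carried out on a larger compactification, and divergence is used to show that no mass leaves the boundary. We use divergence in a similar way to prove tightness.

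\begin{proposition}\label{existence}
If $\delta:=\delta_\Gamma<\infty$ and $P_\Gamma(\delta)=\infty$, then there is a $\delta$-conformal probability measure on $\rand$.
\end{proposition}

\begin{proof}
For $s>\delta$ let $\mu_s$ be the probability measure on $\ganz$ obtained by placing the mass $\e^{-s|g|}/P_\Gamma(s)$ at $go$ for each $g\in\Gamma$. Take $\Lambda$ and $r_1$ from Lemma~\ref{extension}, and put $\kappa:=\max_{f\in\Lambda}|f|$ and $c:=2r_1+\kappa$. For $t,L>0$ let
\[W(t,L):=\bigcup_{t\le|\beta|\le2L+\kappa}\Sh_c(o,\beta o),\qquad H:=\{g\in\Gamma:go\notin W(t,L)\}.\]
For $|\gamma|\le L$ and $g\in H$ choose $f\in\Lambda$ with $d(o,[\gamma^{-1}o,fgo])\le r_1$, and set $\Psi(\gamma,g):=\gamma fg$. Then $\gamma o$ lies within $r_1$ of $[o,\Psi(\gamma,g)o]$.

We claim that each fiber of $\Psi$ has at most $M_t:=\#\Lambda\cdot\#\{\beta:|\beta|<t\}$ elements. A pair in $\Psi^{-1}(\psi)$ is determined by $\gamma$ and $f$, so the fiber is finite. If it is non-empty, Lemma~\ref{first} gives a member $(\gamma_0,g_0)$, with $\psi=\gamma_0f_0g_0$, such that $d(\gamma o,[\gamma_0o,\psi o])\le2r_1$ for all members $(\gamma,g)$. By (C1), $d(\gamma o,[\gamma_0f_0o,\psi o])\le c$. Thus $\beta:=(\gamma_0f_0)^{-1}\gamma$ satisfies $g_0o\in\Sh_c(o,\beta o)$ and $|\beta|\le2L+\kappa$. As $g_0\in H$, this forces $|\beta|<t$, which proves the claim.

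Since $|\Psi(\gamma,g)|\le|\gamma|+|g|+\kappa$, the claim yields
\[\sum_{|\gamma|\le L}\e^{-s|\gamma|}\sum_{g\in H}\e^{-s|g|}\le M_t\,\e^{s\kappa}P_\Gamma(s),\]
and therefore
\[\limsup_{s\searrow\delta}\mu_s\bigl(\ganz\setminus W(t,L)\bigr)\le M_t\,\e^{\delta\kappa}\Bigl(\sum_{|\gamma|\le L}\e^{-\delta|\gamma|}\Bigr)^{-1}.\]
Fix a sequence $s_j\searrow\delta$ and $\varepsilon>0$. By \eqref{small} we can choose $t$ such that $W(t,L)$ is a finite union of sets of $\varrho$-diameter at most $\varepsilon$, for every $L$. By divergence we can then choose $L$ such that $\mu_{s_j}(W(t,L))>1-\varepsilon$ for all but finitely many $j$. As $(\ganz,\varrho)$ is complete and separable, the sequence $(\mu_{s_j})$ is tight.

Let $\mu$ be a weak limit of a subsequence. It gives no mass to open balls in $X$ because $P_\Gamma(s_j)\to\infty$, so it is carried by $\rand$. The density of $\gamma_*\mu_s$ with respect to $\mu_s$ is $z\mapsto\e^{-sb_z(\gamma o)}$. These functions are bounded and continuous on $\ganz$ and converge uniformly as $s\to\delta$. Hence $\mu$ is $\delta$-conformal.
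\end{proof}

\section{Conclusion and a construction of counterexamples}\label{conclusion}

\begin{proof}[Proof of Theorem~A]
By Corollary~\ref{rec} and irreducibility with $A=B=\radlim$, either almost every pair has two radial points or almost every pair has none. By Proposition~\ref{series} the first alternative holds exactly if some $P_n$ is infinite. In that case the action is conservative and ergodic by Corollaries~\ref{rec} and~\ref{erg}. The statements on the flow follow from Lemma~\ref{flow}.
\end{proof}

For rank one groups all the conditions become equivalent.

\begin{theorem}\label{full}
Let $X$ be a separable Hadamard space, $\Gamma<\Is(X)$ a discrete rank one group, $\mu_\pm$ quasi-invariant probability measures on $\rand$, and $\cur=k\cdot(\mu_-\otimes\mu_+)$ a geodesic current equivalent to $(\mu_-\otimes\mu_+)|_{\partial\reg}$. Then either all statements of Case~1 hold, or all statements of Case~2.

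\smallskip\noindent Case 1:
\begin{enumerate}
\item[(i)] $P_n=\infty$ for some $n$.
\item[(ii)] $\mu_-(\radlim)=\mu_+(\radlim)=1$.
\item[(iii)] The geodesic flow on $(\Gamma\backslash[\SX],\overline m_\Gamma)$ is conservative.
\item[(iv)] This flow is ergodic.
\item[(v)] The action of $\Gamma$ on $(\rand\times\rand,\mu_-\otimes\mu_+)$ is isometrically ergodic.
\end{enumerate}
Case 2:
\begin{enumerate}
\item[(i)] $P_n<\infty$ for all $n$.
\item[(ii)] $\mu_-(\radlim)=\mu_+(\radlim)=0$.
\item[(iii)] The geodesic flow on $(\Gamma\backslash[\SX],\overline m_\Gamma)$ is dissipative.
\item[(iv)] This flow is not ergodic.
\item[(v)] The action of $\Gamma$ on $(\rand\times\rand,\mu_-\otimes\mu_+)$ is not ergodic.
\end{enumerate}
If $k$ is bounded away from zero on every $K_r\cap\partial\reg$, then $P_n=\sum_\gamma\mu_+(\Sh_n(o,\gamma o))$ for large $n$.
\end{theorem}

\begin{proof}
Everything except (v) of Case~1 follows from Theorem~A and Lemma~\ref{irred}. By Corollary~\ref{erg} it remains to show that $(\mu_-\otimes\mu_+)(\partial\reg)=1$ in Case~1.

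We use the notation of Lemma~\ref{three}. For large $r\ge r_0$, the set of $(\xi,\eta)\in U^-\times U^+$ with $N_r(\xi)=\infty$ has positive measure. By Corollary~\ref{rec} for the flip of $\cur$, for almost every such pair there is an infinite set $\Theta\subseteq\Gamma$ with
\[d(\gamma o,[o,\eta])\le6r\quad\text{and}\quad\gamma^{-1}(\xi,\eta)\in U^-\times U^+\qquad\text{for all }\gamma\in\Theta.\]
Let $\zeta\in\rand\setminus\{\eta\}$, and suppose that $\tau(\gamma^{-1}\zeta)>-T$ for all $\gamma\in\Theta$. By Lemma~\ref{three}, $\zeta$ and $\xi$ are then joined by a line which passes within $r_0$ of every $\gamma o$, $\gamma\in\Theta$. So $\eta$ is an end point of this line, which is impossible as $\eta\notin\{\xi,\zeta\}$. Hence $\tau(\gamma^{-1}\zeta)<T$ for some $\gamma\in\Theta$. As $\gamma^{-1}\eta\in U^+$, we conclude $(\zeta,\eta)\in\partial\reg$.

Thus the invariant Borel set
\[B:=\bigl\{\eta\in\rand:\mu_-(\{\zeta\ne\eta:(\zeta,\eta)\notin\partial\reg\})=0\bigr\}\]
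has positive $\mu_+$-measure, and it is conull by ergodicity of $\cur$. It remains to see that the diagonal is null. Otherwise $\mu_-$ and $\mu_+$ have a common atom $\eta\in B$. For $\gamma\eta\ne\eta$ the pair $(\gamma\eta,\eta)$ is then an atom of $\cur$. By ergodicity $\cur$ is carried by one orbit, contradicting Lemma~\ref{irred}.
\end{proof}

\begin{proof}[Proof of Theorem~C]
The dichotomy is Theorem~\ref{full} for the current \eqref{BM}, combined with Lemma~\ref{shadow}. Existence is Proposition~\ref{existence}. Uniqueness follows by Sullivan's argument: if $\mu$ and $\mu'$ are $\delta_\Gamma$-conformal, then so is $\mu''=\frac12(\mu+\mu')$, and $\mu''$ is ergodic by (v). The invariant function $\mathrm d\mu/\mathrm d\mu''$ is therefore constant, and $\mu=\mu'$.
\end{proof}

We finish by discussing the remaining hypotheses.

Discreteness is needed. The group generated by $z\mapsto2z$ and $z\mapsto z+1$ has a coarsely dense orbit in the upper half-plane, so all boundary points are radial. It preserves the Liouville current and also the set $\{(\xi,\eta)\in\RR^2:\xi<\eta\}$.

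The sets $Z_n$ cannot simply be left out of \eqref{Pn}. In the setting of Theorem~\ref{full}, and for large $c$, the infimum of $N_c$ on $h^jU^0$ tends to infinity with $j$ by Lemma~\ref{tau}. So even in Case~2, some probability measure equivalent to $\mu_+$ gives the shadows $\Sh_c(o,\gamma o)$ infinite total mass.

For lines of infinite width, ergodicity of $\Gamma$ on $\partial\SX$ does not imply the first case of Theorem~A. Zariski dense Borel Anosov subgroups in rank at least four have ergodic conformal currents whose directional conical limit sets are null; see \cite[Section~1]{BLLO}.

Finally, finiteness on the sets $K_r$ cannot be weakened to $\sigma$-finiteness. Our construction by restricted infinite products is inspired by the Bernoulli shifts of type $\mathrm{II}_\infty$ of Berendschot and Vaes \cite{BV}.

\begin{proposition}\label{counter}
Let $\Gamma=\ZZ*\ZZ/2\ZZ$ act on its Cayley graph $X$, the trivalent tree. There are two $\sigma$-finite $\Gamma$-invariant measures on $\partial\SX$, each equivalent to a product of non-atomic probability measures of full support, such that the geodesic flow is conservative and non-ergodic for the first, and neither conservative nor dissipative for the second.
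\end{proposition}

\begin{proof}
Let $\mathcal A:=\ZZ\setminus\{0\}$ with the probability measure $p(\pm n)=\frac1{2n(n+1)}$, so that $p([-n,n])=\frac n{n+1}$. Let $\varphi$ be the shift on $\mathcal A^\ZZ$, $(\varphi x)_n=x_{n+1}$. Given a non-decreasing sequence $(\theta_n)_{n\ge1}$ in $\NN\cup\{\infty\}$ with $\theta_n\to\infty$, put $q_n:=p([-\theta_n,\theta_n])$ and $u_n:=q_1\cdots q_n$, and let $p_n$ be $p$ conditioned on $[-\theta_n,\theta_n]$. We equip
\[\Omega_N:=\{x\in\mathcal A^\ZZ:|x_n|\le\theta_n\text{ for all }n>N\}\quad\text{with}\quad u_N^{-1}\bigotimes_{n\le N}p\ \otimes\bigotimes_{n>N}p_n.\]
These measures are compatible and define a $\sigma$-finite measure $m$ on $\bigcup_{N\ge1}\Omega_N$.

The set $\varphi^{-1}\Omega_N\subseteq\Omega_{N+1}$ is defined by $|x_n|\le\theta_{n-1}$ for $n>N+1$. In every $\Omega_{N'}$ with $N'\le N+1$ it has relative measure $\prod_{n>N+1}q_{n-1}/q_n=q_{N+1}$. It follows that $\varphi$ maps $m|_{\varphi^{-1}\Omega_N}$ to $m|_{\Omega_N}$, and that $\bigcup_N\varphi^{-1}\Omega_N$ is conull. So $m$ is $\varphi$-invariant.

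For $x\in\Omega_N$ and $j\ge1$, monotonicity of $(\theta_n)$ shows that $\varphi^{-j}x\in\Omega_N$ if and only if $|x_{N-j+i}|\le\theta_{N+i}$ for $1\le i\le j$. This condition involves only $x_{N-j+1},\dots,x_N$, and under the normalized measure on $\Omega_N$ the coordinates $x_n$, $n\le N$, are independent with law $p$. So the return times of $\varphi^{-1}$ to $\Omega_N$ form a renewal process with renewal sequence $(u_{N+j}/u_N)_j$. Such a process has almost surely infinitely many renewals if this sequence has infinite sum, and almost surely finitely many otherwise \cite[Chapter~XIII]{Feller}. Hence $m$ is conservative if $\sum u_j=\infty$, and dissipative otherwise.

Let $m_1,m_2,m_3$ correspond to $\theta_n=\infty$, $\theta_n=n$ and $\theta_n=\lceil n/2\rceil$. Then $u_j=1$, $u_j=(j+1)^{-1}$ and $u_{2j}=(j+1)^{-2}$ respectively. So $m_1$ and $m_2$ are conservative and $m_3$ is dissipative. Moreover $m_1\perp m_2$, since $\prod_{n>N}\frac n{n+1}=0$. Thus $m_1+m_2$ is conservative and non-ergodic, while $m_1+m_3$ is neither conservative nor dissipative. Each of the two sums is equivalent to a product $p_-\otimes p_+$, where $p_-=\bigotimes_{n\le0}p$ and $p_+$ is a non-atomic probability measure on the coordinates $n\ge1$. By shift invariance, the classes of $p_\pm$ are preserved by adding or deleting an initial letter.

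Now let $a$ and $s$ generate the free factors $\ZZ$ and $\ZZ/2\ZZ$. We identify $x\in\mathcal A^\ZZ$ with the pair of ends
\[\bigl(a^{-x_0}sa^{-x_{-1}}s\cdots,\ \ sa^{x_1}sa^{x_2}\cdots\bigr).\]
The $\Gamma$-translates of these pairs are all pairs of distinct ends containing infinitely many letters $s$. On this set, $\mathcal A^\ZZ$ is a cross-section of the quotient flow with return map $\varphi$. So each of the two sums extends to a $\sigma$-finite $\Gamma$-invariant measure whose flow has the required properties.

Let $\mu_\pm$ be a convex combination, with positive weights, of all translates of $p_\pm$. These measures are non-atomic, quasi-invariant and of full support. Elements of $\Gamma$ act on ends by deleting and adding initial letters, so the restriction of $\mu_-\otimes\mu_+$ to $\mathcal A^\ZZ$ is equivalent to $p_-\otimes p_+$. As $\mu_-\otimes\mu_+$ is quasi-invariant and carried by the translates of $\mathcal A^\ZZ$, it is equivalent to the extended measure.
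\end{proof}

\end{document}
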